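\documentclass{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,fullpage}
\title{Short proofs of the realization theorems for the topologized fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\pit}{\pi_{1}^{\tau}}
\newcommand{\sus}{\Sigma(X_{+})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{vankampen}[theorem]{The van Kampen Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Brazas's group $\pit$ is the fundamental group with the finest group topology for which the class of a loop depends continuously on the loop. We give short proofs, in their original generality, of his three main theorems: generalized wedges of circles realize free topological groups, every topological group is realized by attaching cells to such a wedge, and the van Kampen theorem holds for wep-connected intersections. A single criterion for checking continuity on an open cover handles both the van Kampen theorem and the attachment of cells. The proofs use only textbook topology.
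\end{abstract}

\section{Introduction}
A first course in algebraic topology shows how to turn a group presentation into a space. One takes a circle for each generator, attaches a disk for each relation, and computes with the van Kampen theorem. To do the same for topological groups, one needs a group topology on $\pi_1$. The quotient topology from the loop space is not always a group topology \cite{Br11,Fab}, so Brazas \cite{Br13} replaced it by the finest group topology that it contains. For the resulting invariant $\pit$ he proved three main theorems. The generalized wedge of circles $\sus$ realizes the free topological group on the path component space of $X$ (Theorem \ref{free} below). Every topological group is realized by attaching 2-cells to such a wedge, and further cells make the space aspherical (Theorem \ref{every}). Finally, a cover by two path connected open sets with wep-connected intersection gives a pushout of topological groups (Theorem \ref{vk}). We reprove all three.

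The original proofs need considerable preparation. The first theorem is deduced from the main computation of the separate paper \cite{Br11}. That computation was later extended to topological graphs \cite{Br14}, again by decomposing paths into edge paths and assembling compact-open neighborhoods. The second theorem also uses Harris's theorem that every space is a path component space \cite{Har}, a lemma of Biss on attaching one cell \cite{Biss,Br11}, and the preservation of quotient maps by free topological groups. (For Tychonoff spaces, \cite{BB} gives an alternative to Harris's construction.) The third is proved by matching restricted and induced neighborhoods at all the subdivision points of a loop at once.

We need none of these tools. To verify continuity at a path, we cut the path at just one point (Lemma \ref{cut}), and induction gives a criterion for arbitrary open covers (Theorem \ref{local}). The van Kampen theorem follows immediately. The criterion allows disconnected intersections, so it also handles cells of all dimensions in one step. For a generalized wedge, a cover by two contractible sets expresses the required homomorphism through finitely many values of a loop, which makes its continuity evident. Lastly, a group topology is determined at the identity, so a space with one non-isolated point can take the place of Harris's space.

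Several ideas are borrowed. Well-targeted paths, and their insertion at subdivision points, come from the proof in \cite{Br13}, which is the closest antecedent of Lemma \ref{cut}. Calcut and McCarthy \cite{CM} insert short paths in the same way in locally path connected spaces. Functors that are continuous for each fixed pair of endpoints appear in \cite{Br12}. The use of groupoids for covers with disconnected intersection is due to Brown \cite{Brown}, and formula (\ref{word}) is the usual holonomy formula for a flat bundle. The space in Theorem \ref{every} is the classical space associated with a filter \cite[Ch.~I, \S6]{Bou}.

Section 2 lists the textbook facts we use. Section 3 proves the continuity criterion, and Section 4 proves the three theorems.

\section{Preliminaries and notation}
No separation axioms are assumed, and neighborhoods need not be open. The letter $G$ always denotes a topological group, and $I=[0,1]$.

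Give the set $P(X)$ of paths in $X$ the compact-open topology. We write $P(X,a)$ for the subspace of paths starting at $a$, $P(X,a,b)$ for the paths from $a$ to $b$, and $\Omega(X)$ for the loops at the basepoint $x_0$. The reverse of $\alpha$ is $\alpha^{-1}$, and $\alpha_{[s,t]}$ is its restriction to $[s,t]$, linearly reparametrized by $I$. Reversal, restriction to a fixed interval, evaluation, composition with a fixed map, and concatenation $\alpha\ast\beta$ of composable pairs are continuous operations. For $S\subseteq X$, the space $P(S)$ is a subspace of $P(X)$, and it is open when $S$ is open.

By a \textit{functor on} $X$ we mean a functor from the fundamental groupoid of $X$ to $G$. Concretely, this is a function $c:P(X)\to G$, not assumed continuous, which is invariant under homotopy rel.\ endpoints and satisfies $c(\alpha\ast\beta)=c(\alpha)c(\beta)$.

We use three standard facts. None involves a topology on $\pi_1$.
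\begin{enumerate}
\item[(A)] Let $X=U\cup V$ with $U,V$ open. Functors on $U$ and $V$ that agree on paths in $U\cap V$ extend to a unique functor on $X$. If $U$, $V$ and $U\cap V$ are path connected and contain $x_0$, then $\pi_1(X)$ is the pushout of $\pi_1(U)\leftarrow\pi_1(U\cap V)\to\pi_1(V)$ in groups. See \cite{Brown} or \cite[\S2.6]{tD}.
\item[(B)] Let $(Z,Y)$ be a relative CW-complex, where $Y$ is any non-empty space. Then $Y$ is closed and $Z\times I$ retracts onto $(Z\times\{0\})\cup(Y\times I)$ \cite[\S8.3]{tD}. Moreover, $Z-Y$ has a basis of contractible open sets, since it is homeomorphic to an open subset of the CW-complex $Z/Y$ \cite[Proposition A.4]{Hat}.
\item[(C)] Let $Y$ be path connected and let $K$ be a normal subgroup of $\pi_1(Y)$. Attaching a 2-cell along a representative of each element of $K$ gives a space $Z$ for which $\pi_1(Y)\to\pi_1(Z)$ is onto with kernel $K$. By further attaching cells of dimensions $3,4,\dots$, one obtains a space $Z'$ such that $\pi_1(Z)\to\pi_1(Z')$ is bijective and $\pi_n(Z')=0$ for $n>1$. See \cite[Proposition 1.26]{Hat} and \cite[\S8.6]{tD}.
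\end{enumerate}

\section{Continuous homomorphisms on the fundamental group}
\subsection{The universal property of $\pit$}
Consider all group topologies on $\pi_1(X)$ for which $\Omega(X)\to\pi_1(X)$, $\alpha\mapsto[\alpha]$, is continuous. Their supremum is again such a topology, and $\pit(X)$ denotes $\pi_1(X)$ with this finest one.\footnote{In \cite{Br13}, $\pit(X)$ is first constructed as a quotient of the free topological group on $\pi_1(X)$, the latter carrying the quotient topology from $\Omega(X)$. This gives a topology of the stated kind, and the universal property of the free topological group shows that it is the finest. So the definitions agree.}

\begin{proposition}\label{universal}
A homomorphism $\Phi:\pit(X)\to G$ is continuous if and only if $\alpha\mapsto\Phi([\alpha])$ is continuous on $\Omega(X)$.
\end{proposition}
\begin{proof}
If the latter map is continuous, the topology pulled back from $G$ along $\Phi$ is one of those in the supremum. The converse is clear.
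\end{proof}

In particular, based maps induce continuous homomorphisms. To free the discussion from the basepoint, say that a functor $c$ on $X$ is \textit{continuous over} $S\subseteq X$ if its restriction to $P(S,a,b)$ is continuous for each $a,b\in S$.

\begin{lemma}\label{extend}
Let $X$ be path connected and let $\Phi:\pi_1(X)\to G$ be a homomorphism. There is a functor $c$ on $X$ such that, for every path connected $S\subseteq X$ containing $x_0$, the functor $c$ is continuous over $S$ if and only if the composite $\pit(S)\to\pi_1(X)\to G$ is continuous.
\end{lemma}
\begin{proof}
Choose a path $w_x$ from $x_0$ to each $x$, with $w_{x_0}$ constant, and put $c(\gamma)=\Phi([w_{\gamma(0)}\ast\gamma\ast w_{\gamma(1)}^{-1}])$. By Proposition \ref{universal}, the composite is continuous exactly when $c$ is continuous on $\Omega(S)$. In that case $c$ is continuous on each $P(S,a,b)$, because $c(\gamma)=c(u)^{-1}c(u\ast\gamma\ast v^{-1})c(v)$ for fixed paths $u,v$ in $S$ from $x_0$ to $a,b$.
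\end{proof}

\subsection{A local criterion for continuity}
The following notions are those of \cite{Br13}.

\begin{definition}
A path $p$ in $X$ is \textit{well-targeted} if $\{q(1)\mid q\in\mathcal{Q}\}$ is a neighborhood of $p(1)$ for every neighborhood $\mathcal{Q}$ of $p$ in $P(X,p(0))$. It is \textit{well-ended} if $\{(q(0),q(1))\mid q\in\mathcal{Q}\}$ is a neighborhood of $(p(0),p(1))$ for every neighborhood $\mathcal{Q}$ of $p$ in $P(X)$. The space $X$ is \textit{wep-connected} if any two of its points are joined by a well-ended path.
\end{definition}

\begin{remark}\label{supply}
A well-ended path is well-targeted, as one sees by fixing the first coordinate. In a locally path connected space, the constant path at $x$ is well-targeted, since each of its neighborhoods contains all paths from $x$ in some path connected neighborhood of $x$. A well-targeted path in an open subspace $A\subseteq X$ is also well-targeted in $X$, since neighborhoods in $A$ are neighborhoods in $X$.
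\end{remark}

Fix a functor $c$ on $X$. Call a path $\alpha$ from $a$ to $b$ \textit{good} if the restriction of $c$ to $P(X,a,b)$ is continuous at $\alpha$.

\begin{lemma}\label{cut}
Let $\alpha\in P(X,a,b)$ and $0<t<1$, and let $p$ be a well-targeted path ending at $\alpha(t)$. If $\alpha_{[0,t]}\ast p^{-1}$ and $p\ast\alpha_{[t,1]}$ are good, then $\alpha$ is good.
\end{lemma}
\begin{proof}
On the space of pairs $(\gamma,q)\in P(X,a,b)\times P(X,p(0))$ with $\gamma(t)=q(1)$, we have
\[c(\gamma)=c(\gamma_{[0,t]}\ast q^{-1})\,c(q\ast\gamma_{[t,1]}).\]
The two paths on the right have fixed endpoints, so the right side is continuous at $(\alpha,p)$ by hypothesis. Given a neighborhood $W$ of $c(\alpha)$, there are therefore neighborhoods $\mathcal{N}$ of $\alpha$ and $\mathcal{Q}$ of $p$ such that $c(\gamma)\in W$ whenever
\[\gamma\in\mathcal{N}\quad\text{and}\quad\gamma(t)\in\{q(1)\mid q\in\mathcal{Q}\}.\]
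Since $p$ is well-targeted, these conditions define a neighborhood of $\alpha$ in $P(X,a,b)$.
\end{proof}

\begin{theorem}\label{local}
Let $\mathscr{U}$ be an open cover of $X$. Suppose that, for distinct $U,V\in\mathscr{U}$, every point of $U\cap V$ is the terminal point of a well-targeted path in $U\cap V$. If a functor $c$ on $X$ is continuous over each member of $\mathscr{U}$, then it is continuous over $X$.
\end{theorem}
\begin{proof}
Every path $\alpha$ has a subdivision $0=t_0<\dots<t_n=1$ with $\alpha([t_{j-1},t_j])\subseteq U_j\in\mathscr{U}$. We show by induction on $n$ that $\alpha$ is good. For $n=1$ this holds because $P(U_1)$ is open in $P(X)$.

Let $n>1$. If $U_1=U_2$, merge the first two pieces. Otherwise, take a well-targeted path $p$ in $U_1\cap U_2$ ending at $\alpha(t_1)$. It is well-targeted in $X$ by Remark \ref{supply}. The path $\alpha_{[0,t_1]}\ast p^{-1}$ lies in $U_1$. The path $p\ast\alpha_{[t_1,1]}$ has a subdivision into $n-1$ pieces, since $p$ and $\alpha_{[t_1,t_2]}$ both lie in $U_2$. Both paths are good by induction, so $\alpha$ is good by Lemma \ref{cut}.
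\end{proof}

\section{Main Results: The three realization theorems}
\subsection{Free topological groups from generalized wedges}
The \textit{generalized wedge of circles} $\sus$ is obtained from $X\times I$ by collapsing $X\times\{0,1\}$ to a basepoint $x_0$. Write $x\wedge t$ for the image of $(x,t)$, and $u_x$ for the loop $t\mapsto x\wedge t$. The map $X\to\Omega(\sus)$, $x\mapsto u_x$, is continuous. It induces a continuous map $[x]\mapsto[u_x]$ from $\pi_0^{qtop}(X)$, the set of path components with the quotient topology, to $\pit(\sus)$.

The \textit{free Markov topological group} $F_M(T)$ on a space $T$ comes with a continuous map $T\to F_M(T)$. It is characterized by the property that every continuous map $T\to G$ factors through this map by a unique continuous homomorphism.

\begin{theorem}\label{free}
For every space $X$, the map $[x]\mapsto[u_x]$ induces a natural isomorphism of topological groups $F_M(\pi_0^{qtop}(X))\cong\pit(\sus)$.
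\end{theorem}
\begin{proof}
Put $Y=\sus$, and let $f:X\to G$ be continuous and constant on path components. We must show that there is a unique continuous homomorphism $\Psi:\pit(Y)\to G$ with $\Psi([u_x])=f(x)$. Naturality is then clear, since a map $k:X\to X'$ carries $u_x$ to $u_{k(x)}$.

Cover $Y$ by the open sets $U=Y-(X\wedge\{2/3\})$ and $V=Y-(X\wedge\{1/3\})$. Each contracts to $x_0$ by sliding the second coordinate linearly away from the deleted level. These contractions are continuous because the product of a quotient map with the identity of $I$ is a quotient map. The intersection $U\cap V$ is the disjoint union of the open set $M=X\wedge(1/3,2/3)\cong X\times(1/3,2/3)$ and a path connected open set $C$ containing $x_0$.

\textit{Existence.} Define $g:Y\to G$ by $g(x\wedge t)=f(x)$ on $M$ and $g=1$ elsewhere. Its restriction to $U\cap V$ is continuous and constant on path components. Hence the functor $\gamma\mapsto g(\gamma(0))^{-1}g(\gamma(1))$ on $U$ and the trivial functor on $V$ agree on $U\cap V$. By (A) they extend to a functor on $Y$. Let $\Psi$ be its restriction to $\pi_1(Y)$. Cutting $u_x$ at $1/2$ gives $\Psi([u_x])=f(x)$.

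\textit{Continuity.} Given $\alpha\in\Omega(Y)$, choose $0=t_0\leq\dots\leq t_{2n}=1$ so that $\alpha([t_{j-1},t_j])$ lies in $U$ for odd $j$ and in $V$ for even $j$. To do so, take any subdivision subordinate to the cover, merge adjacent pieces assigned to the same set, and add a degenerate piece at either end if needed. The loops $\gamma$ satisfying these same inclusions form an open neighborhood of $\alpha$. For such $\gamma$, every $\gamma(t_j)$ lies in $U\cap V$, and
\begin{equation}\label{word}
\Psi([\gamma])=g(\gamma(t_1))\,g(\gamma(t_2))^{-1}g(\gamma(t_3))\cdots g(\gamma(t_{2n-1})).
\end{equation}
This expression is continuous in $\gamma$. So $\Psi$ is continuous by Proposition \ref{universal}.

\textit{Uniqueness.} For $a\in U\cap V$, choose paths $p_a$ in $U$ and $q_a$ in $V$ from $x_0$ to $a$, and put $\ell(a)=[p_a\ast q_a^{-1}]$. Since $U$ and $V$ are simply connected, the choices do not matter. Thus $\ell=1$ on $C$ and $\ell(x\wedge t)=[u_x]$ on $M$. A piece of $\alpha$ from $a$ to $b$ is homotopic to $p_a^{-1}\ast p_b$ if it lies in $U$, and to $q_a^{-1}\ast q_b$ if it lies in $V$. Multiplying the pieces gives
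\[[\alpha]=\ell(\alpha(t_1))\,\ell(\alpha(t_2))^{-1}\ell(\alpha(t_3))\cdots\ell(\alpha(t_{2n-1})).\]
Hence the classes $[u_x]$ generate $\pi_1(Y)$.
\end{proof}

\subsection{Realizing an arbitrary topological group}
We first apply Theorem \ref{local} to the attachment of cells. Neither their number nor their dimensions need be bounded.

\begin{lemma}\label{cells}
Let $(Z,Y)$ be a relative CW-complex with $Y$ and $Z$ path connected and $x_0\in Y$, and let $j:Y\to Z$ be the inclusion. A homomorphism $\Phi:\pit(Z)\to G$ is continuous whenever $\Phi\circ j_\ast:\pit(Y)\to G$ is continuous.
\end{lemma}
\begin{proof}
Let $c$ be the functor on $Z$ given by Lemma \ref{extend}. It is continuous over $Y$, and we must show that it is continuous over $Z$.

Write the retraction in (B) as $(h,s):Z\times I\to(Z\times\{0\})\cup(Y\times I)$. The open set $N=\{z\mid s(z,1)>0\}$ contains $Y$, and $r=h(\cdot,1)$ maps $N$ into $Y$. Let $h_z$ be the path $h(z,\cdot)$ from $z$ to $r(z)$. For $\gamma\in P(N,a,b)$, the homotopy $h$ gives
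\[c(\gamma)=c(h_a)\,c(r\circ\gamma)\,c(h_b)^{-1}.\]
Thus $c$ is continuous over $N$. It is also continuous over any contractible set $S$, being constant on each $P(S,a,b)$.

By (B), the set $N$ and the contractible open subsets of $Z-Y$ cover $Z$. Two distinct members of this cover meet in an open subset of the locally path connected space $Z-Y$, where constant paths are well-targeted. Theorem \ref{local} completes the proof.
\end{proof}

\begin{theorem}\label{every}
For every topological group $G$, there is a space $Z$, obtained from a generalized wedge of circles by attaching 2-cells, such that $\pit(Z)\cong G$ as topological groups. By attaching cells of dimension greater than 2 to $Z$, one obtains a space $Z'$ with $\pit(Z')\cong G$ and $\pi_n(Z')=0$ for all $n>1$.
\end{theorem}
\begin{proof}
Let $X=(G\times\mathbb{N})\cup\{\infty\}$. Make the points of $G\times\mathbb{N}$ isolated, and give $\infty$ the basic neighborhoods
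\[\{\infty\}\cup(W\times\{n,n+1,\dots\}),\]
where $n\in\mathbb{N}$ and $W$ is a neighborhood of $1$ in $G$. Every point other than $\infty$ is both open and closed, so all paths in $X$ are constant. Define $f:X\to G$ by $f(g,n)=g$ and $f(\infty)=1$. Then $f$ is continuous and onto, and it maps neighborhoods of $\infty$ onto neighborhoods of $1$.

Put $Y=\sus$. By Theorem \ref{free}, there is a continuous surjective homomorphism $\Psi:\pit(Y)\to G$ with $\Psi([u_x])=f(x)$. Construct $Z$ and $Z'$ by (C), with $K=\ker\Psi$. Let $E$ be either space and $j:Y\to E$ the inclusion. There is a group isomorphism $\Phi:\pit(E)\to G$ with $\Phi\circ j_\ast=\Psi$, and it is continuous by Lemma \ref{cells}.

The map $e:X\to\pit(E)$, $e(x)=j_\ast([u_x])$, is continuous and satisfies $\Phi\circ e=f$. In particular, $e(\infty)=1$. If $O$ is a neighborhood of $1$ in $\pit(E)$, then $\Phi(O)$ contains $f(e^{-1}(O))$, which is a neighborhood of $1$ in $G$. Thus the homomorphism $\Phi^{-1}$ is continuous at the identity, and hence everywhere.
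\end{proof}

\subsection{Pushouts of topological groups}
\begin{vankampen}\label{vk}
Let $X=U_1\cup U_2$, where $U_1$, $U_2$ and $U_1\cap U_2$ are path connected open sets containing $x_0$. If $U_1\cap U_2$ is wep-connected, then the inclusions make $\pit(X)$ the pushout of
\[\pit(U_1)\longleftarrow\pit(U_1\cap U_2)\longrightarrow\pit(U_2)\]
in the category of topological groups.
\end{vankampen}
\begin{proof}
Let $f_i:\pit(U_i)\to G$, $i=1,2$, be continuous homomorphisms that agree on $\pit(U_1\cap U_2)$. By (A) they induce a unique homomorphism $\Phi:\pit(X)\to G$. The functor given by Lemma \ref{extend} is continuous over $U_1$ and $U_2$. Every point of $U_1\cap U_2$ is the terminal point of a well-ended, hence well-targeted, path in $U_1\cap U_2$. So the functor is continuous over $X$ by Theorem \ref{local}, and $\Phi$ is continuous by Lemma \ref{extend}.
\end{proof}

\section{Conclusions}
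Theorem \ref{local} is not limited to two open sets. Suppose $X$ is covered by path connected open sets $U_i$ containing $x_0$, and any two distinct members have wep-connected intersection. The last proof shows that a homomorphism $\pit(X)\to G$ is continuous as soon as it is continuous on every $\pit(U_i)$. If triple intersections are also path connected, the classical van Kampen theorem for such covers \cite[Theorem 1.20]{Hat} therefore holds in topological groups. Some condition on the intersections beyond path connectedness is needed even for two sets, as the example at the start of \cite[\S4.3]{Br13} shows.

\end{document}
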